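# A computer-free proof that the covering radius of RM(1,9) is 242

Claude

*Autonomous unpublished manuscript*

## 1. Result and previous work

Let $V=\mathbb F_2^9$, $\chi_y(x)=(-1)^{x\cdot y}$ and $\hat\varphi(y)=\sum_x\varphi(x)\chi_y(x)$. The nonlinearity of a Boolean function $f$ on $V$ is $\mathrm{nl}(f)=256-\frac12\max|\widehat{(-1)^f}|$. Its maximum over $f$ is the covering radius of RM(1,9).

**Theorem.** *If $\Phi:V\to\mathbb Z$ takes only odd values, then $\max|\hat\Phi|\ge28$. In particular, $\mathrm{nl}(f)\le242$ for every Boolean function $f$ of nine variables.*

Kavut and Yücel [KY] found functions of nonlinearity 242, so the covering radius is 242.

The bound $\mathrm{nl}(f)\le242$ was proved in 2026 in three papers. All three use a computer and the Brier–Langevin list of the 349 classes of cubic forms in nine variables [BL].

- Wang, Lou and Wang [WLW] filter the list by computer down to two classes, and then evaluate Walsh sums for fourteen normal forms.
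- Li [L] filters the list and runs two searches of size $2^{18}$.
- Hou, Sabo and Slaughter [HSS] test about $2.5\cdot10^8$ cubics.

Each also needs a separate argument for nonlinearity 243.

**What is new.** The proof below uses no computer and no classification of cubic forms. There are three simplifications.

1. One sum-of-squares inequality treats 243 and 244 together, and covers all odd-valued $\Phi$ (§3). It replaces the plain and weighted $\ell^1$ estimates.
2. A parity count and some linear algebra show directly that the relevant cubic form is a $3\times3$ determinant (§4). This replaces the classification and the computer filter.
3. One fourth-moment identity gives the contradiction (§6). It replaces the normal forms and the searches.

The two mutually dual cubics, the relations (3), the two determinant models, the formulas (8) and the trace argument in §6 appear in [WLW]. Li also obtained a form of (3). Everything we use from these papers is proved here.

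## 2. Standard tools

Write $\mathbb E$ for the mean over $V$. Then $\hat{\hat\varphi}=512\varphi$ and $\mathbb E\hat\varphi^2=512\,\mathbb E\varphi^2$. A *cubic* is a Boolean function of degree at most 3. A nonzero Boolean function of degree at most 2 is nonzero on at least a quarter of $V$. See [C] for background.

**(T1) Binary digits.** For integer-valued $\varphi$, put $\mu_I(\varphi)=\sum_x\varphi(x)x^I$, where $x^I=\prod_{i\in I}x_i$. Expanding $\chi_y(x)=\prod(1-2x_iy_i)$ gives
$$\hat\varphi(y)=\sum_I(-2)^{|I|}\mu_I(\varphi)\,y^I .$$
Every integer-valued function on $V$ has a unique multilinear expansion, and its coefficients are integers. So if $\hat\varphi\equiv a \pmod{2^r}$ for a constant $a$, the Boolean function $(\hat\varphi-a)/2^r \bmod 2$ has $y^I$-coefficient $2^{|I|-r}\mu_I(\varphi)\bmod 2$ for $I\neq\varnothing$. Its degree is at most $r$. If $\varphi$ is odd-valued and $r\le8$, the degree is at most $r-1$, because $\mu_I(\varphi)$ is even for $|I|\le8$.

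**(T2) Ax's divisibility argument [A].** Let $g$ be a cubic in $m$ variables with cubic part $P$. Expand $(-1)^g=\prod(1-2M)$ over the monomials $M$ of $g$. A choice of $j$ monomials involving $e\le 3j$ variables contributes $\pm2^{j+m-e}$ to $\sum_x(-1)^{g(x)}$. Consequently:

- the sum is divisible by $2^{\lceil m/3\rceil}$, and by $2^{\lceil m/2\rceil}$ if $P=0$;
- if $m=3r$, the sum divided by $2^r$ has the parity of the number of partitions of the variables into $r$ monomials of $P$.

For a cubic $g$ on $V$ and $G=(-1)^g$, each $\mu_I(G)$ is such a sum in $9-|I|$ variables. By (T1), there are $a\in8\mathbb Z$ and $e\in V$ with
$$\hat G(y)\equiv a+16\,(e\cdot y)\pmod{32}.\tag{1}$$

**(T3) Autocorrelation.** Let $D_ag(x)=g(x+a)+g(x)$. View $P$ also as the alternating trilinear form $P(a,b,c)=D_aD_bD_cg$. Let $R_b$ be the radical of $P(b,\cdot,\cdot)$. It contains $b$ and has odd dimension. Put $k=\hat G/16$ and
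$$\delta_g(b)=\tfrac1{32}\sum_xG(x)G(x+b)=\tfrac1{64}\widehat{k^2}(b).$$
Since $D_aD_bg(x)=D_aD_bg(0)+P(a,b,x)$, squaring and Parseval give
$$\delta_g(b)^2=\tfrac12\sum_{a\in R_b}(-1)^{D_aD_bg(0)},\qquad \sum_b\delta_g(b)^2=\tfrac18\sum_yk(y)^4.\tag{2}$$
The sign in the first sum is a character of $R_b$, trivial at $b$. So $\delta_g(b)$ is an integer, and it is odd exactly when $\dim R_b=1$.

## 3. Reduction to a pair of cubics

Call a pair of cubics $(g,h)$, with $G=(-1)^g$ and $H=(-1)^h$, *extremal* if at every point
$$\hat G/16\in\{H,-3H\}\qquad\text{and}\qquad \hat H/16\in\{G,-3G\}.$$

**Lemma 1.** *If the Theorem fails, an extremal pair exists.*

*Proof.* The values of $\hat\Phi$ are even, so suppose $|\hat\Phi|\le26$. By (T1), $\hat\Phi(x)\equiv a+4(e\cdot x)\pmod 8$ for some even $a$ and some $e\in V$.

If $4\mid a$, then $8\mid\hat\Phi$, since otherwise $\mathbb E\hat\Phi^2\le(20^2+24^2)/2<512$. If $4\nmid a$, then $\hat\Phi\equiv\pm2\chi_e\pmod 8$. Changing $\Phi(e)$ by $\mp2$ then keeps $\Phi$ odd-valued and makes $\hat\Phi$ divisible by 8, with $|\hat\Phi|\le28$. So we may assume that $\varphi=\hat\Phi/8$ is integer-valued and $|\varphi|\le3$.

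We have $\mathbb E\varphi^2=8\,\mathbb E\Phi^2\ge8$, and $\varphi\bmod2$ has degree at most 2. If $\varphi$ were even somewhere, we would get $\mathbb E\varphi^2\le(4+3\cdot9)/4<8$. So $\varphi$ is odd, and $g=(\hat\Phi-8)/16\bmod2$ is a cubic by (T1). With $G=(-1)^g$ we have $\varphi\equiv G\pmod 4$, so
$$\varphi=4u-3G,\qquad u(x)\in\{0,G(x)\}.$$
Define real functions $k=\hat G/16$ and $H=-2\Phi-k$. Then
$$\hat k=32G,\qquad \hat H/16=G-4u\in\{G,-3G\},\qquad \hat u=4k-8H.$$
Pointwise, $(G-4u)^2+\varphi^2=10$. Hence $2\,\mathbb EH^2+8\,\mathbb E\Phi^2=10$, so $\mathbb EH^2\le1$. Since $\mathbb Ek^2=2$, we obtain
$$\mathbb E(k^2+H^2)\le3,\qquad\text{while}\qquad k+H\equiv2\pmod4 .$$

We claim that $k$ is an odd integer everywhere. By (1) there are two other possibilities.

*First, $k\equiv\varepsilon\pmod2$, where $\varepsilon=\pm\frac12\chi_e$ for some $e$.* Then $k-\varepsilon$ and $H+\varepsilon$ are even integers, not both zero. This gives the contradiction
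$$4\le\mathbb E\big[(k-\varepsilon)^2+(H+\varepsilon)^2\big]\le3+\tfrac12+\frac{|\hat k(e)|+|\hat H(e)|}{512}\le \tfrac72+\tfrac{80}{512}<4 .$$

*Second, $k$ is an integer whose parity is an affine function other than 1.* Here $k^2+H^2$ is at least 4 where $k$ is even, and at least 2 where $k$ is odd. So $k$ is odd exactly on an affine hyperplane $\{\chi_e=\pm1\}$, and $k=H\in\{1,-1\}$ there. Thus $\hat G\hat u=-64$ on this hyperplane. But
$$\sum_y(1\pm\chi_e(y))\,\hat G(y)\hat u(y)=512\sum_xu(x)\big(G(x)\pm G(x+e)\big)\ge0,$$
a contradiction.

So $k$ and $H$ are odd. Now $2\,\mathbb EH^2+8\,\mathbb E\Phi^2=10$ forces $H=\pm1$ and $\Phi=\pm1$. Hence $k=-2\Phi-H\in\{H,-3H\}$. Write $H=(-1)^h$. Then $\hat u\equiv-4H=8h-4\pmod{16}$, so $h$ is a cubic by (T1). ∎

From now on $(g,h)$ is an extremal pair, with cubic parts $P$ and $P'$, and $k=\hat G/16$. We derive a contradiction. The pair stays extremal if we swap $g$ and $h$, make dual linear changes of their variables, or translate one of them and add the corresponding linear function to the other.

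## 4. The cubic part is a determinant

We regard top-degree parts of polynomials as elements of the exterior algebra $\mathbb F_2[x_i]/(x_i^2)$, extending scalars to $\mathbb F_4$ when needed. Write $\int$ for the coefficient of the product of all the variables. Let $*$ send each monomial to the complementary monomial in the dual variables.

For a form $\alpha$ of degree at least 2, let $\alpha^{[2]}$ be the sum of the products of unordered pairs of its terms. This operation satisfies $(\alpha+\beta)^{[2]}=\alpha^{[2]}+\alpha\beta+\beta^{[2]}$ and vanishes on products of two or more linear forms. So it does not depend on the basis.

We have $h=(\hat G-16)/32\bmod 2$, so the cubic coefficients of $h$ are $\mu_I(G)/4\bmod 2$. By (T2) and symmetry,
$$P'=*P^{[2]},\qquad P=*P'^{[2]}.\tag{3}$$
Since $\hat G\equiv16\pmod{32}$, (T2) also shows that $P\ne0$ and that
$$\text{the number of partitions of the nine variables into three monomials of $P$ is even.}\tag{4}$$

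**Lemma 2.** *Some $b\neq0$ has $\dim R_b\ge5$.*

*Proof.* Let $c=\delta_g\bmod2$, the indicator of $\{b:\dim R_b=1\}$. (This is the classical Pfaffian cubic of $P$; compare [DS].)

Write $k=H(1-4\tau)$ with $\tau\in\{0,1\}$. Then $k^2=1+8\tau$, so $8\mid\hat\tau$ and $c=\hat\tau/8\bmod 2$. Also
$$\widehat{H\tau}=(\hat H-32G)/4\equiv8g-4\pmod{16}.$$
Since $\tau\equiv H\tau\pmod 2$, (T1) shows that $c$ is a cubic with the same cubic part $P$ as $g$.

If $a,b$ are independent and $a\in R_b$, then $R_a$, $R_b$ and $R_{a+b}$ all contain $\langle a,b\rangle$, so $c$ vanishes on $\langle a,b\rangle$. By (2), $\delta_c(b)^2=|R_b|/2$ for every $b$.

By (4) and (T2), $\kappa=\widehat{(-1)^c}/16$ is integer-valued. In particular the weight $n$ of $c$ is divisible by 8. If the lemma were false, (2) would give
$$\tfrac18\sum\kappa^4=256+n+4(511-n)\equiv4\pmod8 .$$
On the other hand, every integer $\kappa$, with parity $\pi\in\{0,1\}$, satisfies
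$$\kappa^4\equiv(3+(-1)^\kappa)\kappa^2-\pi\pmod{64}.$$
By (1), $(-1)^\kappa=\pm\chi_e$ for some $e$. So $\sum\pi\in\{0,256,512\}$, and
$$\sum\kappa^4\equiv3\cdot1024\pm64\,\delta_c(e)-\sum\pi\equiv0\pmod{64},$$
a contradiction. ∎

**Lemma 3.** *We can identify $V$ with one of the following spaces, with pairing $X\cdot Y=\sum x_{ij}y_{ij}$, so that $P=\det X$ and $P'=\det Y$:*

- *all $3\times3$ matrices over $\mathbb F=\mathbb F_2$ (the split case);*
- *the $3\times3$ matrices over $\mathbb F=\mathbb F_4$ with $x_{ji}=\bar x_{ij}$, where $\bar x=x^2$ (the Hermitian case).*

*Proof.* Take the vector $b$ of Lemma 2 as the basis vector with coordinate $x_0$. Write $P=x_0\Omega+T$ and $P'=y_0\Omega'+T'$, where $\Omega,T,\Omega',T'$ involve only the other eight coordinates. The 2-form $\Omega$ has rank at most 4. With $*$ taken in eight variables, (3) and (4) read
$$\Omega'=*T^{[2]},\quad T'=*(\Omega T),\quad \Omega=*T'^{[2]},\quad T=*(\Omega'T'),\quad \Omega T^{[2]}=0 .$$

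*Step 1: $\Omega$ has rank 4.* If $\Omega=0$, then $T'=0$ and $T=0$, so $P=0$, which is false. If $\Omega=z_1z_2$, let $U$ be the part of $T$ in the other six variables. Then $U^{[2]}=0$, that is, $U$ has an even number of complementary pairs of monomials. The form $T'$ is obtained by complementing each monomial of $U$ within those six variables. So $T'^{[2]}=0$ and $\Omega=0$, a contradiction.

*Step 2: the shape of $T$.* Take coordinates $z_1,\dots,z_4,w_1,\dots,w_4$ with $\Omega=z_1z_2+z_3z_4$, and dual coordinates $\zeta_i,\eta_i$. Put
$$\tilde\Omega=\zeta_1\zeta_2+\zeta_3\zeta_4,\qquad \mathbf w=w_1w_2w_3w_4 .$$
Let $T_i$ be the part of $T$ of degree $i$ in $w$, and $T'_i$ the part of $T'$ of degree $i$ in $\eta$. Write $T_2=\sum z_iM_i(w)$ and $\Omega T_1=z_1z_2z_3z_4\,\ell(w)$. Denote complementation in the four $w$'s by a superscript $*$. Then $T'=*(\Omega T)$ has the parts
$$T'_0=0,\qquad T_1'=\tilde\Omega\,T_3^*,\qquad T'_2=\zeta_2M_1^*+\zeta_1M_2^*+\zeta_4M_3^*+\zeta_3M_4^*,\qquad T_3'=\ell^* .$$
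Now use $T'^{[2]}=*\Omega=\tilde\Omega\,\eta_1\eta_2\eta_3\eta_4$. Define $\epsilon\in\mathbb F_2$ by $\ell T_3=\epsilon\mathbf w$. The part of $T'^{[2]}$ of $\eta$-degree 4 is $T_2'^{[2]}+T_1'T_3'$. Since $M_i^*M_j^*$ and $M_iM_j$ have the same coefficient, it gives $T_2^{[2]}=(1+\epsilon)\Omega\mathbf w$. As $\Omega^2=0$,
$$0=\textstyle\int\Omega T^{[2]}=\int\Omega\,(T_2^{[2]}+T_1T_3)=\epsilon .$$
Therefore
$$T_2^{[2]}=\Omega\,\mathbf w.\tag{5}$$
The part of $\eta$-degree 3 gives $T_1'T_2'=0$, so $T_3^*M_i^*=0$ for all $i$. If the linear form $T_3^*$ were nonzero, it would divide every $M_i^*$. Then $M_1^*M_2^*=0$, contrary to (5). So $T_3=0$ and $T_1'=0$.

By (5), the $\eta$-free part of $\Omega'=*T^{[2]}$ is the nondegenerate form $\tilde\Omega$. Adding linear forms in $\eta$ to the $\zeta_i$, we can remove all mixed terms $\zeta_i\eta_j$ from $\Omega'$. The dual substitution fixes the $z_i$, so everything above holds in the new coordinates. Now $T=*(\Omega'T')$ gives $T_1=*(\tilde\Omega T_3')=\Omega\ell$. Also $T_0$, like every cubic form in $z$, is a multiple of $\Omega$. Absorbing these two terms into $x_0$ leaves
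$$P=x_0\Omega+\sum z_iM_i(w).$$

*Step 3: recognizing the determinant.* The Pfaffian $N\mapsto N^{[2]}/\mathbf w$ is a nondegenerate quadratic form on the six-dimensional space of 2-forms in $w$. Its zeros are the products of two linear forms. By (5), the $M_i$ span a nondegenerate subspace of dimension 4, so its orthogonal complement is a nondegenerate plane. Such a plane has a basis $N_1,N_2$ of zeros of the Pfaffian, either over $\mathbb F=\mathbb F_2$, or over $\mathbb F=\mathbb F_4$ with $N_2=\bar N_1$.

Write $N_1=x_{12}x_{13}$ and $N_2=x_{21}x_{31}$, with $x_{j1}=\bar x_{1j}$ in the second case. The product $N_1N_2$ is nonzero and defined over $\mathbb F_2$, so it equals $\mathbf w$. The forms orthogonal to $N_1$ and $N_2$ are spanned by the $x_{1i}x_{j1}$. Hence
$$T_2=x_{22}x_{13}x_{31}+x_{33}x_{12}x_{21}+x_{23}x_{12}x_{31}+x_{32}x_{13}x_{21}$$
for unique linear forms $x_{22},x_{33},x_{23},x_{32}$ in $z$. In the second case, uniqueness gives $x_{ji}=\bar x_{ij}$. By (5), $\Omega=x_{22}x_{33}+x_{23}x_{32}$, so these four forms are independent. With $x_{11}=x_0$ we get $P=\det X$.

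Finally, $\int\prod x_{ij}=1$, so (3) can be computed in these coordinates. Two monomials of $\det$ are disjoint exactly when they come from distinct permutations of equal parity. Their complement is then the third monomial of that parity. So $P'=\det Y$ in the dual coordinates. ∎

The determinant is a Boolean cubic on $V$. It is preserved by the maps $X\mapsto SXS'$ with $S,S'\in GL_3(\mathbb F)$, where $S'=\bar S^{\mathsf T}$ in the Hermitian case. The orbits of these maps are the four rank classes. Their sizes are $1,49,294,168$ in the split case and $1,21,210,280$ in the Hermitian case. (Here $168=|GL_3(2)|$ and $280=|GL_3(4)|/|U_3(2)|$.) The rank-one matrices are the $pr^{\mathsf T}$ with $p,r\ne0$, where $r=\bar p$ in the Hermitian case.

## 5. The quadratic parts

Write $g=\det+q$ and $h=\det+q'$, where $q,q'$ have degree at most 2. Let $Q,Q'$ be their quadratic parts, viewed also as alternating bilinear forms and extended $\mathbb F$-bilinearly. The arguments of $Q'$ are linear forms in $X$. Put $\langle\psi\rangle=\sum_{\operatorname{rank}X=1}\psi(X)\in\mathbb F$.

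**Lemma 4.** *For all linear forms $\ell_1,\ell_2$,*
$$Q'(\ell_1,\ell_2)=\langle q\,\ell_1\ell_2\rangle+\textstyle\int P\,Q^{[2]}\ell_1\ell_2.\tag{6}$$

*Proof.* Let $\Theta=(-1)^{\det}$ and $\theta=\hat\Theta/16$. By (4), $\theta$ is integer-valued. It takes a constant value $\theta_i$ on rank $i$, and the class sizes give $\theta_0=11$ (split) or $\theta_0=-3$ (Hermitian). Its parity is affine by (1), and no union of classes has size 256, so all $\theta_i$ are odd.

Now $\sum\theta^2=1024$ forces $|\theta_2|=|\theta_3|=1$, and $|\theta_1|=3$ or $5$ respectively. Then $\sum\theta=32$ fixes the signs:
$$(\theta_0,\dots,\theta_3)=(11,3,-1,1)\quad\text{or}\quad(-3,5,1,-1).$$
In both cases, for a fixed choice of sign,
$$\pm\theta\equiv\Theta+4\cdot\mathbf 1_{\operatorname{rank}\le1}\pmod8.\tag{7}$$

Both sides of (6) are bilinear, so we may assume that $\ell_1,\ell_2$ are the coordinates $x_1,x_2$ of a coordinate system over $\mathbb F_2$. The $y^I$-coefficient of $\hat\theta=32\Theta$ is divisible by $2^{5+\lceil|I|/3\rceil}$, by the product expansion in (T2). So (T1) gives $8\mid\mu_I(\theta)$ for $2\le|I|\le4$. By (7), $\mu_I(\Theta)\equiv4\langle x^I\rangle\pmod8$ for these $I$.

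We have $\hat G\equiv16H$ and $\pm\hat\Theta\equiv16\Theta$ modulo 64. By (T1), the coefficient $Q'(x_1,x_2)$ of $y_1y_2$ in $h+\det$ is therefore
$$\tfrac18\big(\mu_{\{1,2\}}(G)-\mu_{\{1,2\}}(\Theta)\big)\bmod2 .$$
Expand $G=\Theta\prod(1-2M)$ over the monomials $M$ of $q$, and compute this difference of moments modulo 16.

- Single monomials contribute $8\langle q\,x_1x_2\rangle$, by the previous paragraph.
- By (T2), a pair $M,M'$ contributes 8 if $x_1x_2MM'$ involves six variables and the other three form a monomial of $P$. Otherwise it contributes 0. The total is $8\int PQ^{[2]}x_1x_2$.
- Three monomials leave a variable free and contribute 0. Four or more contribute 0. ∎

We now put (6) in matrix form. Write $q$ as a squarefree polynomial in the $x_{ij}$; squares of linear forms are again linear functions on $V$. For a nonconstant monomial $M$, summing over $p$ and $r$ shows that $\langle M\rangle=1$ in the following situations, and $\langle M\rangle=0$ otherwise.

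- *Split case:* $M$ meets every row and every column.
- *Hermitian case:* after substituting $x_{ij}=p_ip_j^2$, the exponent of each $p_i$ is a positive multiple of 3. (Each rank-one matrix comes from three vectors $p$.)

In both cases, the only such $M$ of degree at most 3 are the monomials of $\det$. Indeed, in the Hermitian case every exponent must equal 3, so each column occurs once, and then each row occurs once.

Taking $\ell_1=\ell_2$ in (6) gives $\langle q\,x_{ij}\rangle=0$ for all $i,j$. So the two monomials of the $(i,j)$ cofactor of $X$ have the same coefficient $\alpha_{ij}$ in $Q$. The matrix $\alpha$ lies in $V$, because $Q$ is defined over $\mathbb F_2$. Translating $g$ by $\alpha$ removes all these monomials and does not change $Q'$. After doing the same for $h$, we have
$$Q=\sum A_{ij}\rho_{ij}+\sum B_{ij}\gamma_{ij},\qquad \rho_{ij}=\prod_{l\ne j}x_{il},\quad\gamma_{ij}=\prod_{l\ne i}x_{lj},$$
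and likewise for $Q'$ with matrices $A',B'$. In the Hermitian case $B=\bar A^{\mathsf T}$.

Let $\operatorname{cof}A$ be the matrix of cofactors. We claim that
$$\begin{aligned}&A'=\operatorname{cof}A+B,\quad B'=\operatorname{cof}B+A&&\text{(split)},\\ &A'=\operatorname{cof}A+(\operatorname{tr}B)I&&\text{(Hermitian)}.\end{aligned}\tag{8}$$

By (6), $A'_{ij}=\langle q\rho_{ij}\rangle+\int PQ^{[2]}\rho_{ij}$. For $\rho_{11}=x_{12}x_{13}$, only the terms $x_{11}x_{22}x_{33}$ and $x_{11}x_{23}x_{32}$ of $P$ contribute to the integral. They give $A_{22}A_{33}+A_{23}A_{32}$. Permuting rows and columns, the integral is $(\operatorname{cof}A)_{ij}$ in general.

In the split case, the only monomial of $q$ that can contribute to $\langle q\rho_{ij}\rangle$ is $\gamma_{ij}$. This gives $A'$, and transposition gives $B'$.

In the Hermitian case, the monomials $1,\ x_{ii},\ x_{ij},\ \rho_{ii},\ \rho_{ij},\ \gamma_{ii},\ \gamma_{ij}$ with $i\ne j$ have exponent triples in $p$ equal, up to order, to
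$$000,\quad 300,\quad 210,\quad 222,\quad 420,\quad 411,\quad 510 .$$
So the only contributing products are the $\rho_{ii}\gamma_{ll}$. This proves (8). By symmetry, (8) also holds with primed and unprimed matrices exchanged.

## 6. The fourth moment

Following [DS], call a two-dimensional subspace $\{0,a,b,a+b\}$ a *singular line* if $a\in R_b$. Give it the sign $(-1)^{D_aD_bg(0)}$, and let $N$ be the sum of these signs over all singular lines.

Since $k^2\in\{1,9\}$, we have $\sum k^4=\sum(10k^2-9)=5632$. There are 1534 linearly dependent pairs $(a,b)$, so (2) gives $\frac12(1534+6N)=704$. Thus
$$N=-21.\tag{9}$$

We now count $N$ in the matrix model. The form $P(b,\cdot,\cdot)$ is $\sum b_{ij}(\operatorname{cof}X)_{ij}$. Its radical, for one $b$ of each rank, is as follows.

- For $b=I$, it is $\{0,b\}$. No singular line contains $b$.
- For $b=\operatorname{diag}(1,1,0)$, it consists of the $X$ supported on the upper left $2\times2$ block with $x_{11}=x_{22}$. The block determinants of $X$ and $X+b$ lie in $\mathbb F_2$ and differ by 1. So each singular line through $b$ has exactly one rank-one point.
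- For $b=\operatorname{diag}(1,0,0)$, it consists of the $X$ supported on the first row and column. Such a nonzero $X$ has rank one only if it lies within that row or within that column.

Hence every singular line has exactly one rank-one point, with one exception. In the split case, the lines inside the fourteen spaces $\{pr^{\mathsf T}\}$, with $p$ or $r$ fixed, have three. Also $\det$ vanishes on every singular line, so the sign of the line is $(-1)^{Q(a,b)}$.

A rank-one matrix $b=pr^{\mathsf T}$ lies on 15 singular lines. Their signs sum to 15 if $Q(b,\cdot)$ vanishes on $R_b$, in which case we call $b$ *good*. Otherwise they sum to $-1$. Over $\mathbb F$, the space $R_b$ is spanned by the matrices $ps^{\mathsf T}$ and $sr^{\mathsf T}$, and
$$Q(b,ps^{\mathsf T})=(A^{\mathsf T}\bar p)\cdot(r\times s),\qquad Q(b,sr^{\mathsf T})=(B\bar r)\cdot(p\times s).$$
Here $\times$ is the cross product, and the bar is trivial over $\mathbb F_2$. Therefore
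$$pr^{\mathsf T}\text{ is good}\iff A^{\mathsf T}\bar p\in\mathbb Fr\ \text{ and }\ B\bar r\in\mathbb Fp.\tag{10}$$
Let $m$ be the number of good matrices.

**The Hermitian case.** Here $N=16m-21$, so $m=0$ by (9). Both conditions in (10) say that $r=\bar p$ is an eigenvector of $A^{\mathsf T}$. So $A$ has no eigenvalue in $\mathbb F_4$, and its characteristic polynomial is irreducible. In particular, $I$, $A$ and $\operatorname{adj}A=(\det A)A^{-1}$ are linearly independent.

Put $\lambda=\operatorname{tr}B=\overline{\operatorname{tr}A}$. In characteristic 2, $\operatorname{adj}(M+\lambda I)\equiv\operatorname{adj}M+\lambda M$ modulo scalar matrices. Applying (8) twice gives, modulo scalar matrices,
$$A\equiv\operatorname{cof}A'=\operatorname{adj}(\operatorname{adj}A+\lambda I)\equiv(\det A)A+\lambda\operatorname{adj}A .$$
So $\det A=1$ and $\lambda=0$, that is, $\operatorname{tr}A=0$. By symmetry $\operatorname{tr}A'=0$, and so $\operatorname{tr}\operatorname{cof}A=0$. The characteristic polynomial of $A$ is then $t^3+1$, which has the root 1. This is a contradiction.

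**The split case.** Let $n_A$ and $n_B$ be the numbers of nonzero vectors in $\ker A^{\mathsf T}$ and $\ker B$. The signs of the seven lines in the space with fixed $p$ sum to 7 if $A^{\mathsf T}p=0$, and to $-1$ otherwise. The same holds for fixed $r$, with $Br$ in place of $A^{\mathsf T}p$. Summing over rank-one points counts each of these lines three times, so
$$N=(16m-49)-2(8n_A+8n_B-14).$$
By (9), and by applying (8) twice,
$$m=n_A+n_B,\qquad \operatorname{cof}(B+\operatorname{cof}A)=\operatorname{cof}B,\qquad\operatorname{cof}(A+\operatorname{cof}B)=\operatorname{cof}A .$$
With $m$ defined by (10), these conditions are invariant under $(A,B)\mapsto(B^{\mathsf T},A^{\mathsf T})$. They are also invariant under $(A,B)\mapsto(SAU,\,S^{-\mathsf T}BU^{-\mathsf T})$ for invertible $S,U$. So three cases remain.

- *$A=I$.* Then $\operatorname{tr}\operatorname{cof}(B+I)=\operatorname{tr}\operatorname{cof}B+1$, so the second condition fails.
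- *$A=\operatorname{diag}(1,1,0)$.* The second condition says that the upper left $2\times2$ block of $B$ is zero. Hence $Br_0=0$ for some nonzero $r_0$ in the span of $e_1,e_2$. The pairs $(p,r)=(r_0,r_0)$ and $(r_0+e_3,r_0)$ are good, and so are all $(e_3,r)$ with $0\ne r\in\ker B$. Thus $m\ge n_B+2>n_A+n_B$.
- *$A$ and $B$ both have rank at most 1.* Then $n_A,n_B\ge3$. Every pair of nonzero kernel vectors is good, so $m\ge n_An_B>n_A+n_B$.

Each case is contradictory. So no extremal pair exists, and the Theorem follows from Lemma 1. ∎

## References

[A] J. Ax, Zeroes of polynomials over finite fields, *Amer. J. Math.* 86 (1964), 255–261.

[BL] E. Brier and P. Langevin, Classification of Boolean cubic forms of nine variables, *Proc. IEEE Information Theory Workshop* (2003), 179–182.

[C] C. Carlet, *Boolean Functions for Cryptography and Coding Theory*, Cambridge University Press, 2021.

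[DS] J. Draisma and R. Shaw, Singular lines of trilinear forms, *Linear Algebra Appl.* 433 (2010), 690–697.

[HSS] X.-D. Hou, E. Sabo and F. Slaughter, The covering radius of RM(1,9) is precisely 242, arXiv:2611.00070.

[KY] S. Kavut and M. D. Yücel, 9-variable Boolean functions with nonlinearity 242 in the generalized rotation symmetric class, *Inform. and Comput.* 208 (2010), 341–350.

[L] Y. Li, The covering radius of the first-order Reed–Muller code in nine variables is 242, arXiv:2611.00890.

[WLW] Q. Wang, Y. Lou and Z. Wang, The covering radius of the Reed–Muller code RM(1,9) is 242, arXiv:2610.17871.
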